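\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cc}{\mathrm{c.c.}}
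\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\begin{document}
\title{Lagrangian and Hamiltonian two-scale reduction\\ by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giannoulis, Herrmann and Mielke showed that the Lagrangian and Hamiltonian
structures of a microscopic system can be transformed and expanded
consistently under a two-scale ansatz, and obtained in this way four
continuum models for the atomic chain. We give a short and self-contained
proof of these results.

In the first part all transformation and restriction rules are deduced from
one classical chain-rule identity for the momentum. It requires no unitarity
and no splitting of the ansatz into elementary steps.

In the second part we write the transformed chain in a closed form that is
valid for all four scalings. The reduced structures of the wave, KdV,
nonlinear Schr\"odinger and three-wave equations then come from the Taylor
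expansion of a single functional that contains no velocities.
\end{abstract}

\section{Introduction}

Continuum models for a Hamiltonian lattice are usually found by inserting a
two-scale ansatz into Newton's equations and expanding in a small parameter
$\eps$. The resulting PDEs tend to be Hamiltonian again, often with a
non-canonical symplectic form, and one would like to obtain their structure
from that of the lattice.

Giannoulis, Herrmann and Mielke \cite{GHM08} solved this problem by placing
the Hamiltonian $\cH$ and the symplectic form $\sigma$ of a Lagrangian $\cL$
on the \emph{tangent} bundle. Their main result is spread over several
statements and can be summarized as follows.
\begin{itemize}
\item[(a)] A two-scale transformation $\bT$ with slow time $\tau=\lambda t$
turns $(\cL,\cH,\sigma)$ into the equivalent system
$(\cL\circ\bT,\,(\cH+\cI)\circ\bT,\,\lambda\bT^*\sigma)$, where $\cI$ is the
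Noether integral of the moving frame.
\item[(b)] The expansions of these three objects in $\eps$ are consistent at
every order, also after restriction to the solutions of the leading order
problem and elimination of a corrector.
\item[(c)] For the atomic chain this yields the structures of the
quasi-linear wave, Korteweg--de Vries (KdV), nonlinear Schr\"odinger (nlS)
and three-wave equations.
\end{itemize}
We prove all three parts. Like \cite{GHM08}, we are concerned with the
structures and not with the convergence of solutions. Numbered references to
\cite{GHM08} refer to the arXiv version and serve only for comparison.

Our tools are classical. The identity behind (a) expresses the covariance of
the Poincar\'e--Cartan form, see \cite{Car22,AM78,MR24}, and we claim no
novelty for it. The linearity argument in (b) is that of \cite{GHM08}. The
potential we use for (c) is known from rotating frames \cite[\S39]{LL76} and
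is called the \emph{augmented potential} in \cite{Mar92}. The closest earlier
approach to (c), besides \cite{GHM08}, is Whitham's averaged Lagrangian
\cite{Whi74}, whose quadratic part is likewise given by the dispersion
function; see \cite{GS19} for nlS equations obtained in this way from the
Klein--Gordon equation. Expanding Fourier multipliers on modulated waves is
also standard, compare \cite{CSS97}.

A second line of work starts from the Hamiltonian or Poisson side, see
\cite{Bam19,GP22,GKS23}. There the Poisson tensor is transported through
invertible changes of variables, and non-resonant terms are removed by normal
form transformations. These methods reach higher orders, but for (c) neither
step is needed. Our contribution is to combine the classical tools so that
the case distinctions and most of the computations in \cite{GHM08} disappear.

\subsection{A motivating example}

Consider the oscillator
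$\cL=\frac12|x_t|^2-\frac12\omega^2|x|^2-\frac\eps4|x|^4$ with
$x\in\mathbb C\cong\R^2$, and put $x(t)=\ee^{\ii\omega t}X(\eps t)$. Then
\[
\bL=\tfrac12\eps^2|X_\tau|^2+\eps\ip{\ii\omega X}{X_\tau}-U_\eps(X),
\qquad U_\eps(X)=\tfrac\eps4|X|^4 .
\]
The Hamiltonian $\frac12\eps^2|X_\tau|^2+U_\eps$ and the symplectic form can
be read from this line. At order $\eps$ we get the Hamiltonian $\frac14|X|^4$,
the symplectic operator $-2\ii\omega$, and the equation
$-2\ii\omega X_\tau=|X|^2X$. The potential energy, the kinetic energy and the
Noether integral are each of order one, but there is no reason to compute
them separately. Their cancellation has already taken place inside $U_\eps$.

\subsection{The general approach}

In \cite{GHM08} the rule (a) is assembled from separate theorems on linear
maps, moving frames and scalings, with further lemmas on symmetry groups,
subspaces and adjoint operators. In \S\ref{sec:gen} we treat an arbitrary
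substitution $x(t)=F(t,X(\lambda t))$ and differentiate the new Lagrangian
once with respect to the velocity. Evaluating this derivative on three
different vectors gives the Hamiltonian, the symplectic form and the
correspondence of solutions. The first two formulas need neither linearity
nor invertibility of $F$, so they also cover the restrictions and correctors
in (b).

\subsection{Application to the atomic chain}

For each example, \cite{GHM08} transforms and expands the kinetic energy, the
potential energy, the Noether integral and the symplectic matrix, and then
collects the cancellations. In \S\ref{sec:chain} we observe that the chain
has the same form as the oscillator above for every scaling. Only $U_\eps$
remains to be expanded, and its quadratic part is given by one scalar
function $m_k(s)$. The dispersion relation, the frame speed and the
dispersive coefficients are read from the Taylor series of this function.

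\section{Reduction of Lagrangian and Hamiltonian structures}\label{sec:gen}

The configuration spaces $Q$ and $P$ are Hilbert or Fr\'echet spaces. All
maps are smooth, in the sense that iterated directional derivatives exist and
are continuous. Brackets denote the duality pairing or an inner product.

\subsection{The Hamiltonian structure of a Lagrangian}

Let $\cL$ be a function of $z=(x,w)\in TQ=Q\times Q$, with $w$ the velocity.
Its momentum and its \emph{Hamiltonian structure} $(\cH,\sigma)$ are
\begin{equation}\label{eq:def}
\pi=\partial_w\cL,\qquad \cH=\ip{\pi}{w}-\cL,\qquad
\sigma=-\dd\ip{\pi}{\dd x}.
\end{equation}
Thus $\sigma(\dot z,\acute z)=\ip{\dd\pi(\acute z)}{\dot x}
-\ip{\dd\pi(\dot z)}{\acute x}$, and $\sigma$ may be degenerate. The
Hamiltonian equation is $\sigma(z_t,\cdot)=\dd\cH$. Its solutions are the
critical points, under compactly supported variations, of
\begin{equation}\label{eq:action}
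\int\ip{\pi}{x_t}-\cH\,\dd t=\int\cL+\ip{\pi}{x_t-w}\,\dd t .
\end{equation}
Indeed, after an integration by parts the variations of the two sides have
the integrands
\[
\sigma(z_t,\acute z)-\dd\cH(\acute z)
=\ip{\dd\pi(\acute z)}{x_t-w}+\ip{\partial_x\cL-\pi_t}{\acute x}.
\]
This also shows that on curves with $w=x_t$ the Hamiltonian equation is the
Lagrangian equation $\pi_t=\partial_x\cL$.

\begin{lemma}\label{lem:read}
Let $\cL=\frac\nu2\|w\|^2+\ip{Jx}{w}-U(x)$ with $\nu\in\R$ and $J$
skew-symmetric. Then $\sigma=\ip{\Sigma\,\cdot}{\cdot}$ and
\[
\cH=\tfrac\nu2\|w\|^2+U(x),\qquad
\Sigma=\begin{pmatrix}-2J&-\nu\\ \nu&0\end{pmatrix}.
\]
The Lagrangian and the Hamiltonian equation both amount to
$\nu x_{tt}+2Jx_t+\nabla U(x)=0$. For $\nu=0$ the structure lives on $Q$,
with Hamiltonian $U$ and operator $-2J$.
\end{lemma}

\begin{proof}
Insert $\pi=\nu w+Jx$ into \eqref{eq:def}. The Hamiltonian equation reads
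$-2Jx_t-\nu w_t=\nabla U$, $\nu x_t=\nu w$, and
$\partial_x\cL=-Jw-\nabla U$ gives the Lagrangian one.
\end{proof}

\subsection{Two-scale transformations}

Let $\lambda>0$ and $F:\R\times P\to Q$. The substitution
$x(t)=F(t,X(\lambda t))$ acts on states $Z=(X,W)\in TP$ by
\[
z=\bT(t)Z=\bigl(F,\;\partial_tF+\lambda\,\partial_XF\,W\bigr),
\]
where $F$ and its derivatives are taken at $(t,X)$. Let
$\bL=\cL\circ\bT(t)$, and define $\Pi$, $\bH$, $\bs$ from $\bL$ by
\eqref{eq:def}, with $t$ as a parameter.

\begin{theorem}\label{thm:sub}
For every $F$ we have
\begin{equation}\label{eq:rule}
\bH(Z)=\cH(z)-\ip{\pi(z)}{\partial_tF},\qquad
\bs=\lambda\,\bT(t)^*\sigma .
\end{equation}
Suppose in addition that $\bL$ does not depend on $t$ and that
$(t,X)\mapsto(t,F(t,X))$ is a diffeomorphism. Then $Z(\tau)$ solves the
Hamiltonian equation of $\bL$ if and only if $z(t)=\bT(t)Z(\lambda t)$ solves
that of $\cL$. The same holds for the Lagrangian equations.
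\end{theorem}

\begin{proof}
Differentiating $\bL=\cL\circ\bT(t)$ with respect to $W$ gives
\begin{equation}\label{eq:key}
\ip{\Pi(Z)}{Y}=\ip{\pi(z)}{\lambda\,\partial_XF\,Y}\qquad
\text{for all }Y\in P.
\end{equation}
For $Y=W$ the right side is $\ip{\pi}{w-\partial_tF}$, and subtracting
$\bL=\cL$ yields $\bH$.

For $Y=\dd X$ we obtain $\ip{\Pi}{\dd X}=\lambda\bT(t)^*\ip{\pi}{\dd x}$,
and applying $-\dd$ yields $\bs$.

Along corresponding curves we have
$x_t-w=\lambda\,\partial_XF\,(X_\tau-W)$. Hence \eqref{eq:key} with
$Y=X_\tau-W$ shows that the integrands of the two actions \eqref{eq:action}
coincide. For invertible $F$ the curves and their variations correspond
bijectively, and so do the critical points. Finally, $w=x_t$ holds if and
only if $W=X_\tau$, which settles the Lagrangian equations.
\end{proof}

\begin{corollary}\label{cor:trafo}
Let $G(s)$ be a one-parameter group of linear maps of $Q$ with generator
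$\cA$ and $\cL(G(s)x,G(s)w)=\cL(x,w)$, and set $\cI=\ip{\pi}{\cA x}$. Let
$S:P\to Q$ be linear and $F(t,X)=G(-t)SX$. Then $\bL$, $\bE=\cH\circ\bT(t)$
and $\bI=\cI\circ\bT(t)$ do not depend on $t$, and
\[
\bH=\bE+\bI,\qquad \bs=\lambda\,\bT(t)^*\sigma .
\]
If $S$ is an isomorphism, the two systems are equivalent.
\end{corollary}

\begin{proof}
Use Theorem \ref{thm:sub} with $\partial_tF=-\cA x$. Since
$\bT(t)=(G(-t)\times G(-t))\circ\bT(0)$, the Lagrangian $\bL$ is independent
of $t$, and so is $\bH$. By \eqref{eq:rule} for the fixed map $G(s)$ and
$\lambda=1$, the invariance of $\cL$ implies that of $\cH$. Thus $\bE$ and
$\bI=\bH-\bE$ are independent of $t$ as well.
\end{proof}

\begin{remark}
This is statement (a). The choice $G=\mathrm{Id}$ gives the rules of
\cite{GHM08} for linear maps, scalings and subspaces (Theorems 2.5 and 2.21,
Lemma 2.25). The choice $S=\mathrm{Id}$, $\lambda=1$ gives the rule for
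moving frames (Theorem 2.16). Their general two-scale transformation
$\mathcal T^{-1}\mathcal M(-t)\mathbb S$ corresponds to
$G=\mathcal T^{-1}\mathcal M\mathcal T$ and $S=\mathcal T^{-1}\mathbb S$.
If $\cA$ is unbounded on a Hilbert space, we take for $Q$ the Fr\'echet space
of smooth vectors of $G$. The identities \eqref{eq:rule} themselves are
pointwise in $t$ and need only that $SX$ lies in the domain of $\cA$.
\end{remark}

\subsection{Expansion and reduction}

The next theorem is statement (b). Its first part is the Principle of
Consistent Expansions of \cite{GHM08}.

\begin{theorem}\label{thm:exp}
Let $\bL=\eps^\kappa\sum_{i\ge0}\eps^i\bL_i$ be a formal series of
Lagrangians on $TP$, and let $(\bH_i,\bs_i)$ be the Hamiltonian structure of
$\bL_i$.
\begin{enumerate}
\item The Hamiltonian structure of $\bL$ is
$\eps^\kappa\sum_i\eps^i(\bH_i,\bs_i)$.
\item Let $P_0\subset P$ be a closed subspace and $f:P_0\to P$. Substitute
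$X=X_0+\eps f(X_0)$ and expand again. Then each coefficient of the
pulled-back pair $(\bH,\bs)$ is the Hamiltonian structure of the
corresponding coefficient of the pulled-back Lagrangian.
\end{enumerate}
\end{theorem}

\begin{proof}
The formulas \eqref{eq:def} are linear in the Lagrangian, which proves 1. By
\eqref{eq:rule} with $\lambda=1$ and $\partial_tF=0$, the substitution pulls
back the structure of each $\bL_i$ to the structure of the pulled-back
$\bL_i$. Expanding in $\eps$ and using 1 proves 2.
\end{proof}

The reduction cases of \cite[\S2.3]{GHM08} are instances of this theorem.

\paragraph{Cases A and B.}
Here one keeps $(\bL_0,\bH_0,\bs_0)$. If $\bL_0=\ip{\Pi_0(X)}{W}-\bV(X)$,
then $\bH_0=\bV$ and $\bs_0=-\dd\ip{\Pi_0}{\dd X}$ live on $P$.

\paragraph{Case C.}
Here $\bL_0$ contains no velocity, so that $(\bH_0,\bs_0)=(-\bL_0,0)$, and
its critical points form a subspace $P_0$. For $X=X_0+\eps X_1$ with
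$X_0\in P_0$ the first coefficient of $\bL$ is constant. The next one is
$\bL_1|_{TP_0}$, with structure $(\bH_1,\bs_1)|_{TP_0}$ (Case C1). In Case C2
this coefficient vanishes, and the following one is
$\bL_2|_{TP_0}+\widehat\bL_2(X_0,X_1)$ with a correction that contains no
velocities. Taking for $X_1=f(X_0)$ a stationary point of the correction, we
obtain the structure $(\bH_2|_{TP_0}-\widehat\bL_2,\ \bs_2|_{TP_0})$.

\section{Reductions for the atomic chain}\label{sec:chain}

We now prove (c) for the chain
\[
\ddot x_j=\Phi_1'(x_{j+1}-x_j)-\Phi_1'(x_j-x_{j-1})-\Phi_0'(x_j),
\qquad j\in\Z,
\]
with smooth potentials satisfying $\Phi_i(0)=\Phi_i'(0)=0$. We write
\[
\alpha=\Phi_1''(0),\qquad v_n=\Phi_0^{(n)}(0),\qquad
\Omega^2(\theta)=v_2+2\alpha(1-\cos\theta).
\]
Fermi--Pasta--Ulam (FPU) chains have $\Phi_0=0$, and Klein--Gordon (KG)
chains have $\Phi_1(r)=\frac\alpha2r^2$.

\subsection{The embedded chain and its augmented potential}

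Following \cite{GHM08}, we replace $j$ by $\eta\in\R$ and add $d\le2$ phases
$\phi\in T^d=(\R/2\pi\Z)^d$. The torus carries the measure of total mass one,
and integrals extend over all variables of the integrand. On
$Q=P=H^\infty(\R\times T^d)$, with the $L^2$ inner product, the Lagrangian is
\[
\cL=\int\tfrac12x_t^2-\Phi_1\bigl(x(\eta+1,\phi)-x(\eta,\phi)\bigr)-\Phi_0(x).
\]
All four examples use the ansatz
\begin{equation}\label{eq:ansatz}
x(t,\eta,\phi)=\eps^aX\bigl(\eps^\beta t,\;\eps(\eta+bt),\;
\phi+\omega t+\theta\eta\bigr),\qquad\omega,\theta\in\R^d,
\end{equation}
where $X=X(\tau,y,\phi)$. Corollary \ref{cor:trafo} applies with
$\lambda=\eps^\beta$, the isomorphism
$SX=\eps^aX(\eps\eta,\phi+\theta\eta)$, and the shifts
$G(-t)x=x(\eta+bt,\phi+(\omega-b\theta)t)$. So the transformed system is
equivalent to the embedded chain, and its Hamiltonian structure is the
transform of the microscopic one. We set
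\[
D=\omega\cdot\partial_\phi+\eps b\,\partial_y,\qquad
\delta X=X(y+\eps,\phi+\theta)-X(y,\phi),\qquad
X=\sum_{k\in\Z^d}X^{(k)}(y)\,\ee^{\ii k\cdot\phi}.
\]

\begin{lemma}\label{lem:master}
The ansatz \eqref{eq:ansatz} gives
\begin{gather*}
\eps^{1-2a}\bL=\tfrac12\eps^{2\beta}\|X_\tau\|^2
+\eps^\beta\ip{DX}{X_\tau}-U_\eps(X),\\
\eps^{1-2a}\bH=\tfrac12\eps^{2\beta}\|X_\tau\|^2+U_\eps(X),\qquad
\eps^{1-2a}\bS=
\begin{pmatrix}-2\eps^\beta D&-\eps^{2\beta}\\ \eps^{2\beta}&0\end{pmatrix},
\end{gather*}
with the augmented potential
\[
U_\eps(X)=\eps^{-2a}\int\bigl(\Phi_1(\eps^a\delta X)+\Phi_0(\eps^aX)\bigr)
-\tfrac12\|DX\|^2 .
\]
The quadratic part of $U_\eps$ is
$\frac12\sum_k\ip{m_k(-\ii\eps\partial_y)X^{(k)}}{X^{(k)}}$, where
\begin{equation}\label{eq:symbol}
m_k(s)=\Omega^2(k\cdot\theta+s)-(k\cdot\omega+bs)^2 .
\end{equation}
The harmonics $k$ and $-k$ contribute equally to this sum.
\end{lemma}

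\begin{proof}
Insert $x_t=\eps^a(\eps^\beta X_\tau+DX)$ and $\dd\eta=\eps^{-1}\dd y$ into
$\cL$, and apply Lemma \ref{lem:read}. On $\ee^{\ii(\xi y+k\cdot\phi)}$ the
operators $\delta$ and $D$ act as $\ee^{\ii(k\cdot\theta+s)}-1$ and
$\ii(k\cdot\omega+bs)$ with $s=\eps\xi$. Plancherel's theorem gives
\eqref{eq:symbol}. The last claim holds because $X$ is real and
$m_{-k}(-s)=m_k(s)$.
\end{proof}

We say that the chain \emph{reduces at order $\eps^n$} to
$(\bL^\red,\bH^\red,\bs^\red)$ if $(\bL,\bH,\bs)$ equals $\eps^n$ times this
triple up to $O(\eps^{n+1})$. All remainders are uniform for $0<\eps\le1$ and
for arguments in bounded subsets of $H^3$. Note that $H^3$ is an algebra
contained in $L^\infty$, and that a multiplier of size $O(|s|^p)$ with
$p\le6$ contributes $O(\eps^p)$ to the quadratic part of $U_\eps$.

\begin{corollary}\label{cor:red}
Let $X=X_0+\eps f(X_0)$ with $X_0\in P_0$, where $f$ is zero or a quadratic
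map that is bounded on $H^3$. Suppose that, for an integer $n<2\beta$ and an
operator $J$ that preserves $P_0$,
\[
\eps^\beta D=\eps^n\bigl(J+O(\eps)\bigr),\qquad
U_\eps(X)=\eps^n\bigl(\bV(X_0)+O(\eps)\bigr).
\]
Then the chain reduces at order $\eps^{n+2a-1}$ to
\[
\bL^\red=\ip{JX_0}{\partial_\tau X_0}-\bV(X_0),\qquad
\bH^\red=\bV,\qquad \bS^\red=-2J\ \text{ on }P_0 .
\]
The reduced Lagrangian and Hamiltonian equations are both
$-2J\partial_\tau X_0=\nabla\bV(X_0)$.
\end{corollary}

\begin{proof}
Insert $X$ into the formulas of Lemma \ref{lem:master}. In the terms with
velocities, and in $\bS$, the corrector contributes only at higher order. The
equations follow from Lemma \ref{lem:read} with $\nu=0$.
\end{proof}

\subsection{From FPU chains to the wave equation}

\begin{theorem}[cf.\ {\cite[Theorem 3.3]{GHM08}}]
Under the ansatz $x=\eps^{-1}X(\eps t,\eps\eta)$ the FPU chain reduces at
order $\eps^{-1}$ to
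\[
\bL^\red=\int\tfrac12X_\tau^2-\Phi_1(X_y),\quad
\bH^\red=\int\tfrac12X_\tau^2+\Phi_1(X_y),\quad
\bS^\red=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Both reduced equations amount to $X_{\tau\tau}=\partial_y\Phi_1'(X_y)$.
\end{theorem}

\begin{proof}
Here $a=-1$, $\beta=1$ and $D=0$. The quotient $\eps^{-1}\delta X$ is bounded
in $L^\infty$ and equals $X_y+O(\eps)$ in $L^2$. On bounded sets
$|\Phi_1(p)-\Phi_1(q)|\le C(|p|+|q|)|p-q|$. Hence
$U_\eps=\eps^2\int\Phi_1(X_y)+O(\eps^3)$, and Lemmas \ref{lem:master} and
\ref{lem:read} give the claim.
\end{proof}

\subsection{From FPU chains to the KdV equation}

\begin{theorem}[cf.\ {\cite[Theorem 3.7]{GHM08}}]
Let $c^2=\alpha$ and $\gamma=\Phi_1'''(0)$. Under the ansatz
$x=\eps X(\eps^3t,\eps(\eta+ct))$ the FPU chain reduces at order $\eps^5$ to
\[
\bL^\red=c\int X_yX_\tau-\bH^\red,\quad
\bH^\red=\int\tfrac\gamma6X_y^3-\tfrac\alpha{24}X_{yy}^2,\quad
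\bS^\red=-2c\,\partial_y .
\]
Both reduced equations are
$2cX_{\tau y}=\frac\alpha{12}X_{yyyy}+\gamma X_yX_{yy}$.
\end{theorem}

\begin{proof}
Here $d=0$, $\eps^\beta D=\eps^4c\,\partial_y$, and
$m_0(s)=(\alpha-c^2)s^2-\frac\alpha{12}s^4+O(s^6)$. Since
$\eps\,\delta X=\eps^2(X_y+O(\eps))$ in $L^2\cap L^\infty$, the non-quadratic
part of $U_\eps$ is $\eps^4\frac\gamma6\int X_y^3+O(\eps^5)$. Therefore
\[
U_\eps=\eps^2\,\tfrac{\alpha-c^2}{2}\|X_y\|^2+\eps^4\bH^\red+O(\eps^5),
\]
and Corollary \ref{cor:red} applies with $n=4$, $P_0=P$ and $f=0$.
\end{proof}

For $c^2\ne\alpha$ the same expansion gives $n=2$ and $J=0$. The reduced
equation is then $X_{yy}=0$, which forces $X=0$.

\subsection{From KG chains to the nlS equation}

For a KG chain and $a=1$, Taylor's formula for $\Phi_0$ gives
\begin{equation}\label{eq:KG}
U_\eps(X)=\tfrac12\sum_k\ip{m_k(-\ii\eps\partial_y)X^{(k)}}{X^{(k)}}
+\eps\tfrac{v_3}6\int X^3+\eps^2\tfrac{v_4}{24}\int X^4+O(\eps^3).
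\end{equation}
Let $\mu_k=m_k(0)=\Omega^2(k\cdot\theta)-(k\cdot\omega)^2$, and let $M$
multiply the $k$-th harmonic by $\mu_k$. Uniformly in $k$ we have
$m_k(s)-\mu_k=O((1+|k|)|s|+s^2)$. So the sum in \eqref{eq:KG}, including the
factor $\frac12$, equals $\frac12\ip{MX}{X}+O(\eps)$. The leading order
equation is thus $MX=0$. Its solution space $P_0$ consists of the functions
whose harmonics all satisfy $\mu_k=0$, and the leading order Lagrangian and
Hamiltonian vanish there.

For the nlS equation we take $d=1$, $\beta=2$, $b=-c$, and assume the
dispersion relation and the non-resonance condition
\begin{equation}\label{eq:nonres}
\mu_k=0\iff k=\pm1 .
\end{equation}
Then $P_0=\{X_0=A(y)\ee^{\ii\phi}+\cc\}$, with the inner product
$2\operatorname{Re}\int A\overline{A'}$ inherited from $P$.

\begin{theorem}[cf.\ {\cite[Theorem 3.16]{GHM08}}]\label{thm:nls}
Assume \eqref{eq:nonres} and $c\,\omega=-\alpha\sin\theta$, and let
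$X=X_0+\eps X_1$. The $\eps^3$-coefficient of $\bL$ is stationary in $X_1$
exactly for $X_1\in f(X_0)+P_0$, where
\[
f(X_0)=-\frac{v_3}{\mu_0}|A|^2
-\frac{v_3}{2\mu_2}\bigl(A^2\ee^{2\ii\phi}+\cc\bigr),
\]
and it has the same value at all these points. With $X_1=f(X_0)$ the KG chain
reduces at order $\eps^3$ to
\[
\bL^\red=\ii\omega\int(A\overline A_\tau-A_\tau\overline A)-\bH^\red,\quad
\bH^\red=\int\rho_1|A_y|^2+\rho_2|A|^4,\quad \bS^\red=-2\ii\omega,
\]
where
\[
\rho_1=\alpha\cos\theta-c^2,\qquad
\rho_2=\frac{v_4}4-\frac{v_3^2}{2v_2}
+\frac{v_3^2}{4(4\omega^2-\Omega^2(2\theta))}.
\]
Both reduced equations are $2\ii\omega A_\tau=\rho_1A_{yy}-2\rho_2|A|^2A$.
\end{theorem}

\begin{proof}
From \eqref{eq:symbol} we get
\begin{equation}\label{eq:m1}
m_1(s)=2(\alpha\sin\theta+c\,\omega)\,s+\rho_1s^2+O(|s|^3),
\end{equation}
and the linear term vanishes by the choice of $c$. The harmonics $\pm1$
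therefore contribute $\eps^2\rho_1\int|A_y|^2+O(\eps^3)$ to the quadratic
part of \eqref{eq:KG}. The other harmonics come from $\eps X_1$ alone and
contribute $\frac12\eps^2\ip{MX_1}{X_1}+O(\eps^3)$. The $\phi$-means of
$X_0^3$ and $X_0^4$ are $0$ and $6|A|^4$. Hence
\[
\eps^{-2}U_\eps(X)=\int\bigl(\rho_1|A_y|^2+\tfrac{v_4}4|A|^4\bigr)
+\tfrac12\ip{MX_1}{X_1}+\tfrac{v_3}2\ip{X_0^2}{X_1}+O(\eps).
\]
The velocity terms of $\bL$ do not involve $X_1$ at this order, so
stationarity means
\[
MX_1=-\tfrac{v_3}2X_0^2
=-\tfrac{v_3}2\bigl(2|A|^2+A^2\ee^{2\ii\phi}+\overline A^2\ee^{-2\ii\phi}\bigr).
\]
By \eqref{eq:nonres} the solutions are $f(X_0)+P_0$. At each of them the two
terms containing $X_1$ add up to
\[
\tfrac{v_3}4\ip{X_0^2}{X_1}
=-v_3^2\Bigl(\frac1{2\mu_0}+\frac1{4\mu_2}\Bigr)\int|A|^4 .
\]
As $\mu_0=v_2$ and $\mu_2=\Omega^2(2\theta)-4\omega^2$, we conclude that
$U_\eps=\eps^2\bH^\red+O(\eps^3)$. Now apply Corollary \ref{cor:red} with
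$n=2$ and $J=\omega\partial_\phi$, which multiplies $A$ by $\ii\omega$. The
gradient of $\bH^\red$ is $-\rho_1A_{yy}+2\rho_2|A|^2A$.
\end{proof}

If $c\,\omega\ne-\alpha\sin\theta$, the linear term in \eqref{eq:m1} gives
$n=1$ and $J=0$. The reduced equation is then $A_y=0$, which forces $A=0$.

\begin{remark}
In \cite[Theorem 3.16]{GHM08} one has $\alpha=1$, and the circle has length
$2\pi$, which multiplies all three structures by $2\pi$. In the real
variables defined by $2\sqrt\pi A=B_1-\ii B_2$ our form $2\pi\bs^\red$ is
$2\omega\int(\dot B_1\acute B_2-\dot B_2\acute B_1)$, as in the proof given
there. The complex operator $+4\pi\ii\omega$ in their statement represents
this form in the coordinate $\overline A$.
\end{remark}

\subsection{Three resonant pulses in KG chains}

Let $d=2$, $a=\beta=1$ and $b=0$. Put $k_1=(1,0)$, $k_2=(0,1)$,
$k_3=(-1,-1)$, as well as $\theta_n=k_n\cdot\theta$ and
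$\omega_n=k_n\cdot\omega$. Assumption 3.18 of \cite{GHM08} reads
\begin{equation}\label{eq:res}
\mu_k=0\iff k\in\{\pm k_1,\pm k_2,\pm k_3\}.
\end{equation}
Thus $P_0=\{X_0=\sum_nA_n(y)\ee^{\ii k_n\cdot\phi}+\cc\}$, with inner product
$2\operatorname{Re}\sum_n\int A_n\overline{A_n'}$. The constants
$g_n=\alpha\sin\theta_n$ below are the products $\omega_n\omega_n'$ of
\cite{GHM08}.

\begin{theorem}[cf.\ {\cite[Theorem 3.23]{GHM08}}]
Under \eqref{eq:res} the KG chain, restricted to $P_0$, reduces at order
$\eps^2$ to
\begin{gather*}
\bL^\red=\Bigl(\ii\sum_n\omega_n\int A_n\,\partial_\tau\overline A_n+\cc\Bigr)
-\bH^\red,\qquad
\bS^\red=-2\ii\operatorname{diag}(\omega_1,\omega_2,\omega_3),\\
\bH^\red=\ii\sum_ng_n\int A_n\,\partial_y\overline A_n
+v_3\int A_1A_2A_3+\cc
\end{gather*}
Both reduced equations are
\[
2\ii\omega_n\partial_\tau A_n=2\ii g_n\partial_yA_n
-v_3\overline A_p\overline A_q,\qquad\{n,p,q\}=\{1,2,3\}.
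\]
\end{theorem}

\begin{proof}
We have $m_{k_n}(s)=2g_ns+O(s^2)$. So the harmonics $\pm k_n$ contribute
$-2\ii\eps g_n\int\overline A_n\partial_yA_n+O(\eps^2)$ to the quadratic part
of \eqref{eq:KG}. Three vectors from \eqref{eq:res} have sum zero only if
they are $k_1,k_2,k_3$ or $-k_1,-k_2,-k_3$ in some order. Hence the
$\phi$-mean of $X_0^3$ is $6(A_1A_2A_3+\cc)$, and
$U_\eps(X_0)=\eps\bH^\red+O(\eps^2)$. Apply Corollary \ref{cor:red} with
exponent $1$, $f=0$ and $J=\omega\cdot\partial_\phi$, which multiplies $A_n$
by $\ii\omega_n$. The $n$-th component of $\nabla\bH^\red$ is
$-2\ii g_n\partial_yA_n+v_3\overline A_p\overline A_q$.
\end{proof}

\subsection{Outlook}

Harmonic interactions of any finite range change only the function $\Omega^2$
in \eqref{eq:symbol}, so the last two proofs extend to such chains. The
approximation of \emph{solutions} is a separate problem that needs stability
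estimates. We refer to \cite{GM06} for the nlS equation and to
\cite{SW00,HJ26,KL26} for the KdV equation.

\end{document}
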